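\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym,geometry,hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathbf m}
\newcommand{\II}{\mathbf I}
\newcommand{\cG}{\mathcal G}
\newcommand{\Pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large A short construction of blowup solutions\\ for Liouville systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small
Cheng, Li and Zhang stated an existence theorem, with sharp estimates, for $N$-bubble solutions of the Liouville system
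\[
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_\Omega h_je^{u_j}}-1\Big),\qquad i=1,\dots,n,
\]
on a flat torus $\Omega$. We give a short proof, based on one application of Schauder's theorem and two exact Pohozaev identities. It does not need their assumption that the leading coefficients are nonzero. Their statement requires two corrections: for $N\ge2$ the entries of $(a_{ij})^{-1}$ must not sum to zero, and the finest expansion contains one more term. Examples show that the statement is false without either correction.}

\medskip
\noindent{\bf MSC: }35J47, 35B44

\tableofcontents

\section{Introduction}

Let $\Omega=\R^2/\mathcal L$ be a flat torus of area one, and let $h_1,\dots,h_n\in C^3(\Omega)$ be positive. The subject of this article is the Liouville system
\begin{equation}\label{e:main}
-\Delta u_i=\sum_{j=1}^n a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_\Omega h_je^{u_j}}-1\Big)\quad\mbox{in }\Omega,\qquad i\in I=\{1,\dots,n\},
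\end{equation}
where $\rho_j>0$ and the matrix $A=(a_{ij})$ satisfies
\[
\mathcal H_1:\quad A\mbox{ is symmetric, irreducible and invertible, and all }a_{ij}\ge0.
\]
We write $A^{-1}=(a^{ij})$. For $n=1$ this is the mean field equation. For $n\ge2$ it describes interacting species of vortices or cells, and the masses of a bubble are no longer quantized: they range over a hypersurface \cite{CSW,LZ10}.

Solutions with one bubble were constructed by Huang \cite{Huang}. Any number of bubbles is treated by Cheng, Li and Zhang \cite{CLZ}. Their argument, the only one we know for several bubbles, combines a reduction in weighted spaces that depend on the scale with a separate analysis of the Fourier modes of the error. More recently Ahmedou, Fey, Hu and Zhang \cite{AFHZ1,AFHZ2} developed a reduction with extra amplitude variables, in order to study compactness and critical points at infinity. Our purpose is to give a short proof of the theorem of \cite{CLZ}, in corrected form. No result of \cite{CLZ} is used.

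\subsection{Profile of Blowup Solutions}

For $J\subset I$ and a positive integer $N$ let
\[
\Lambda_J(\sigma)=4\sum_{i\in J}\sigma_i-\sum_{i,j\in J}a_{ij}\sigma_i\sigma_j,\qquad
\Lambda_{I,N}(\rho)=\Lambda_I\Big(\frac{\rho}{2\pi N}\Big).
\]
Fix $\rho^*\in(0,\infty)^n$ with $\Lambda_{I,N}(\rho^*)=0$, and put
\[
\sigma^*=\frac{\rho^*}{2\pi N},\qquad m_i^*=\sum_ja_{ij}\sigma_j^*,\qquad m^*=\min_im_i^*,\qquad \hat I=\{i:m_i^*=m^*\}.
\]
Each bubble is modelled on a radial solution $v$ of
\begin{equation}\label{e:limit}
-\Delta v_i=\sum_ja_{ij}e^{v_j}\quad\mbox{in }\R^2,\qquad \int_{\R^2}e^{v_i}=2\pi\sigma_i^*.
\end{equation}
It defines constants $I_i$ through $v_i(y)=-m_i^*\ln|y|+I_i+o(1)$ as $|y|\to\infty$. The theorem of \cite{CLZ} is formulated with these constants, so it presupposes that $v$ exists. We assume the same, and fix $v$. Then $m^*>2$. Since $\sum_i\sigma_i^*(4-m_i^*)=0$, either $m^*<4$ or all $m_i^*$ equal $4$. In the second case we take $e^{v_i}=2\sigma_i^*(1+|y|^2)^{-2}$.

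Functions on $\Omega$ are regarded as periodic functions on $\R^2$. Let $G$ be the Green's function, $-\Delta G=\delta_0-1$ with $\int_\Omega G=0$, and let $\gamma(x)=G(x)+\frac1{2\pi}\ln|x|$. Both are even. For $p=(p_1,\dots,p_N)$, with points distinct in $\Omega$, set
\begin{gather*}
G_t^*(x;p)=\gamma(x-p_t)+\sum_{s\ne t}G(x-p_s),\qquad
H_{it}(p)=\ln h_i(p_t)+2\pi m_i^*G_t^*(p_t;p),\\
F(p)=\sum_{i,t}\rho_i^*\big[\ln h_i(p_t)+\pi m_i^*G_t^*(p_t;p)\big].
\end{gather*}

Suppose that solutions $u_\eps$ blow up at $p_1^*,\dots,p_N^*$ on a scale $\eps$. Let $M_{t,\eps}$ be the maximum of $u_{i,\eps}-\ln\int_\Omega h_ie^{u_{i,\eps}}$ over $i\in I$ and a small fixed disc about $p_t^*$. Let $p_{t,\eps}$ be a point where it is attained, and $p_\eps=(p_{1,\eps},\dots,p_{N,\eps})$. Put
\[
\eta=\eps^{m^*-2}\quad\mbox{if }m^*<4,\qquad \eta=\eps^2\ln\frac1\eps\quad\mbox{if }m^*=4.
\]
The blowup analysis of Lin and Zhang \cite{LZ13}, Huang and Zhang \cite{HZ}, and Gu and Zhang \cite{GZ} leads to three \emph{sharp estimates}. The first and the third are
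\begin{gather}
\nabla_{p_t}F(p_\eps)=\sum_i\rho_i^*\big[\nabla\ln h_i(p_{t,\eps})+2\pi m_i^*\nabla G_t^*(p_{t,\eps};p_\eps)\big]=O(\eta),\tag{$SE_1$}\label{SE1}\\
\frac{H_{it}(p_\eps)-H_{is}(p_\eps)}{m_i^*-2}=\frac{H_{jt}(p_\eps)-H_{js}(p_\eps)}{m_j^*-2}+O(\eta).\tag{$SE_3$}\label{SE3}
\end{gather}
The second, $(SE_2)$, gives the leading term of $\Lambda_{I,N}(\rho_\eps)$. It is contained in parts (1) and (2) of Theorem \ref{t:main}.

\subsection{Statement of the Main Result}

The assumption on the blowup points is the following.
\begin{itemize}
\item[$(A_1)$] $p^*=(p_1^*,\dots,p_N^*)$ is a non-degenerate critical point of $F$, and for each $t$ the number
\[
\theta_t=\exp\frac{H_{it}(p^*)-H_{i1}(p^*)}{m_i^*-2}
\]
does not depend on $i$.
\end{itemize}
The $t$-th bubble will have scale $\eps_t=\theta_t\eps$. Let
\[
V_{it}(x;p)=h_i(x)e^{2\pi m_i^*G_t^*(x;p)-H_{it}(p)},\qquad b_{it}=\nabla V_{it}(p_t^*;p^*),
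\]
so that $V_{it}(p_t;p)=1$ and $\sum_i\sigma_i^*b_{it}=0$. If $m^*=4$, define
\[
L_{it}=e^{I_i}\Delta V_{it}(p_t^*;p^*)=e^{I_i}\big(|b_{it}|^2+\Delta\ln h_i(p_t^*)+8\pi N\big).
\]
Divide a bounded fundamental domain into pieces $\Omega_t$, with $p_t^*$ interior to $\Omega_t$. For $i\in\hat I$ define
\begin{equation}\label{e:D}
D_{it}=\lim_{\delta\to0}\bigg[e^{I_i}\int_{|x-p_t^*|>\theta_t\delta}\frac{\mathbf 1_{\Omega_t}(x)V_{it}(x;p^*)-1}{|x-p_t^*|^{m^*}}\,dx+\frac\pi2L_{it}\ln\delta\bigg],
\end{equation}
where the last term is present only if $m^*=4$. Finally, if $m^*=4$, let $\varphi_t$ be an odd solution with at most logarithmic growth of
\begin{equation}\label{e:varphi}
-\Delta\varphi_{it}=\sum_ja_{ij}e^{v_j}(\varphi_{jt}+b_{jt}\cdot y),
\end{equation}
and put $Q_t=\sum_i\int_{\R^2}e^{v_i}\varphi_{it}\,b_{it}\cdot y\,dy$. We show in Subsection \ref{s:exp} that $\varphi_t$ exists and that $Q_t$ does not depend on its choice.

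\begin{theorem}\label{t:main}
Assume $\mathcal H_1$ and $(A_1)$. If $N\ge2$, assume also that $\sum_{i,j}a^{ij}\ne0$. Then for every small $\eps>0$ there are $\rho_\eps=\rho^*+O(\eta)$ and a solution $u_\eps$ of \eqref{e:main} with parameter $\rho_\eps$ such that, as $\eps\to0$,
\begin{equation}\label{e:conc}
\frac{h_ie^{u_{i,\eps}}}{\int_\Omega h_ie^{u_{i,\eps}}}\rightharpoonup\frac1N\sum_{t=1}^N\delta_{p_t^*}\qquad(i\in I).
\end{equation}
The ratios $e^{-M_{t,\eps}/2}/\eps_t$ have finite positive limits, and \eqref{SE1} and \eqref{SE3} hold. Moreover:
\begin{itemize}
\item[$(1)$] if $m^*<4$, then
\[
\Lambda_{I,N}(\rho_\eps)=-\frac{m^*-2}{\pi N}\sum_{i\in\hat I}\sum_{t}\big(D_{it}+o(1)\big)\eps_t^{m^*-2};
\]
\item[$(2)$] if $m^*=4$, then
\[
\Lambda_{I,N}(\rho_\eps)=-\frac1N\sum_{i,t}\big(L_{it}+o(1)\big)\eps_t^2\ln\frac1{\eps_t};
\]
\item[$(3)$] if $m^*=4$ and $\sum_{i,t}\theta_t^2L_{it}=0$, then
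\[
\Lambda_{I,N}(\rho_\eps)=-\frac2{\pi N}\sum_t\Big(\sum_iD_{it}+\frac12Q_t+o(1)\Big)\eps_t^2.
\]
\end{itemize}
\end{theorem}

\begin{remark}\rm
This corresponds to \cite[Theorem 1.1]{CLZ}, where the leading coefficient in each case is in addition assumed to be nonzero. To compare the two, multiply the $h_i$ by constants so that $H_{i1}(p^*)=0$. This leaves \eqref{e:main} unchanged and gives $\theta_t^{m_i^*-2}=e^{H_{it}(p^*)}$, the weights used there.

We have adjusted some formulas. The limit in \eqref{e:conc} must have mass one. We read the function in $(A_1)$ as the potential $F$ of \eqref{SE1}, which is how it is used in \cite{CLZ}. The number $L_{it}$ contains $\Delta\ln h_i$ rather than $\Delta h_i/h_i$. The factors $\frac{m^*-2}N,\frac2N,\frac2N$ printed in \cite{CLZ} are replaced by $\frac{m^*-2}{\pi N},\frac1N,\frac2{\pi N}$; such a change amounts to multiplying all $\eps_t$ by one constant. For $N=1$, parts (1) and (2) then agree with \cite[Theorems 1.2 and 1.3]{LZ13}.
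\end{remark}

\begin{remark}\rm
In two further respects Theorem \ref{t:main} differs from the statement in \cite{CLZ}, and Appendix \ref{s:ex} shows that in both the printed statement is false.

The first is the condition $\sum a^{ij}\ne0$. It is automatic if $m^*=4$, because then $4\sum a^{ij}=\sum\sigma_i^*$. It is also automatic if $A$ is positive definite, or satisfies the strong interaction assumption of \cite{LZ11}, which makes the row sums of $A^{-1}$ non-negative. The same number appears in the comparison of bubble heights in \cite{GZ}. For $N\ge2$ and $\sum a^{ij}=0$ we prove no existence result.

The second is the term $Q_t$, which is absent from \cite{CLZ}. It vanishes when all $b_{it}=0$, for instance when the $h_i$ are proportional.
\end{remark}

The proof is a Lyapunov--Schmidt reduction, as in \cite{CLZ} and in the scalar works \cite{DKM,EGP}. Three choices make it short.

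First, a partition of unity turns \eqref{e:main} into $N$ weakly coupled integral equations in the plane. No profiles are glued, and the linear theory consists of the Fredholm alternative for one fixed operator and the inversion of an $n\times n$ matrix.

Second, we prescribe the mean of $u$ and read off $\rho_\eps$ at the end. Small changes of mass and scale are carried by the correction term, which may grow logarithmically. Only the translations then need Lagrange multipliers.

Third, we do not expand projections of the error. One exact identity removes the multipliers, and another gives $\Lambda_{I,N}(\rho_\eps)$. The splitting into even and odd parts replaces Fourier analysis.

These identities are of Kazdan--Warner type \cite{KW}; for entire solutions of Liouville systems see \cite{CK}. Using such identities to remove multipliers is a classical device, see \cite{CY}. Local masses are averaged as in \cite{HZ,AFHZ1}. The correction \eqref{e:varphi} occurs in \cite{LZ13,AFHZ2}, and the radii $\theta_t\delta$ in \eqref{e:D} follow the scalar expansion in \cite{BJLY}.

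\subsection{Notations}

\begin{itemize}
\item The indices $i,j$ label components and $s,t$ label bubbles. Dropping $i$ gives a vector in $\R^n$, as in $H_t=(H_{it})_i$. We put $\mm=(m_i^*)_i$ and $\II=(I_i)_i$. Products and exponentials of vectors are taken componentwise, and a scalar is added to every component. A dot denotes the Euclidean inner product.
\item Integrals and convolutions are over $\R^2$ unless indicated. The even and odd parts of $\phi$ under $y\mapsto-y$ are $\phi^e$ and $\phi^o$.
\item $\Phi(y)=-\frac1{2\pi}\ln|y|$, $\Phi_\eps(y)=\Phi(\eps y)$, $\ell=\ln\frac1\eps$ and $\ell_t=\ln\frac1{\eps_t}$.
\item $\beta=\min\{1,\frac23(m^*-2)\}$ and $\tau=\frac12(m^*-2-\beta)>0$. Then
\[
\eps^{2\beta}=o(\eta),\qquad \ell\eta=o(\eps^\beta).
\]
\item $q(y)=\min\{1,\eps|y|\}$. It satisfies $q\le\eps^\beta|y|^\beta$ and $q\le C\ell^{-1}\ln(2+|y|)$.
\item $\omega(y)=y/\sqrt{1+|y|^2}$. The matrix $D\omega$ is symmetric and positive definite.
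\end{itemize}

\section{Lyapunov--Schmidt Reduction}

\subsection{The Limit System}\label{s:limit}

We recall the known facts, all valid under $\mathcal H_1$. A solution of the equations in \eqref{e:limit} with finite masses $2\pi\sigma_i$ exists if and only if $\Lambda_I(\sigma)=0$ and $\Lambda_J(\sigma)>0$ for $\emptyset\ne J\subsetneq I$. It is radial about some point \cite{CSW}, and it is unique up to translations and dilations \cite[Theorem 1.1]{LZ10}. By the equation, each $v_i$ is strictly decreasing in $|y|$ and $D^2v_i(0)<0$. By \cite[Lemma 2.2]{LZ13} and its proof,
\begin{equation}\label{e:v}
v=\II+A\Phi*e^v,\qquad e^{v_i}\le C(1+|y|)^{-m_i^*}.
\end{equation}
Put $Z=y\cdot\nabla v+2$.

\begin{theorem}[Lin--Zhang {\cite[Theorem 2.1]{LZ13}}]\label{t:ker}
Let $-\Delta\psi=A(e^v\psi)$ in $\R^2$.
\begin{itemize}
\item[$(1)$] If $\psi(0)=0$ and $|\psi|\le C(1+|y|)^{a}$ for some $a\in(0,1)$, then $\psi$ is a linear combination of $\partial_1v$ and $\partial_2v$.
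\item[$(2)$] If $\psi$ is bounded, it is a linear combination of $Z$, $\partial_1v$ and $\partial_2v$.
\end{itemize}
\end{theorem}

Boundedness is needed in (2). There are $n-1$ further radial solutions, which grow logarithmically and change the masses. They are left out of the version quoted in \cite[Theorem 2.1]{CLZ}, and they are the origin of the condition $\sum a^{ij}\ne0$.

We work in the Banach space $X$ of continuous maps $\phi:\R^2\to\R^n$ with
\[
\|\phi\|=\sup_y\frac{|\phi(y)|}{\ln(2+|y|)}<\infty,
\]
and we write
\[
\langle\phi,\psi\rangle=\sum_i\int e^{v_i}\phi_i\psi_i,\qquad \mu(\phi)=\frac1{2\pi}\int e^v\phi,\qquad |d|_*=\|d\|_{L^1}+\|d\|_{L^2}.
\]
Let $\cG d=\Phi*d-\Phi*d(0)$. Since $\big|\ln\frac{|z|}{|y-z|}\big|\le\ln(1+|y|)+\ln^-|z|+\ln^-|y-z|$,
\begin{equation}\label{e:G}
\|\cG d\|\le C|d|_*,\qquad \Phi_\eps*d=\cG d+\int\Phi_\eps d.
\end{equation}
If $|d|\le(1+|y|)^{-2-\tau}$, then $\Phi*d+\frac1{2\pi}(\int d)\ln(2+|y|)$ is bounded and Lipschitz, uniformly in $d$. By the Arzel\`a--Ascoli theorem, $\cG$ maps the set of such $d$ to a precompact subset of $X$. In particular
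\[
T\phi=A\cG(e^v\phi)
\]
is a compact operator on $X$. The following lemma is proved in Appendix \ref{s:lin}.

\begin{lemma}\label{l:lin}
$(a)$ For each $k\in X$ there is a unique $(\phi,\lambda)\in X\times\R^2$ with
\[
\phi=T\phi+k+\lambda\cdot\omega,\qquad\langle\phi,\partial_1v\rangle=\langle\phi,\partial_2v\rangle=0.
\]
The operator $S:k\mapsto\phi$ is bounded and commutes with the action of $O(2)$.

$(b)$ Let $\sum a^{ij}\ne0$. For small $\eps$ there is a bounded linear operator $S_\eps$ on $X$ such that $\phi=S_\eps k$ satisfies
\begin{equation}\label{e:lin}
\phi=A\Phi_\eps*(e^v\phi)+k+\lambda\cdot\omega
\end{equation}
for some $\lambda\in\R^2$, and, with $C$ independent of $\eps$,
\begin{equation}\label{e:linest}
\|\phi^o\|\le C\|k^o\|,\qquad \frac{\|\phi^e\|}\ell+|\mu(\phi)|\le C\Big(\|k^e-k(0)\|+\frac{|k(0)|}{\ell}\Big).
\end{equation}
If $\sum a^{ij}=0$, the same is true with a constant vector added to the right side of \eqref{e:lin}.
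\end{lemma}

\subsection{The Ansatz and Its Parameters}

Choose non-negative $\chi_1,\dots,\chi_N\in C_c^\infty(\R^2)$ such that $\chi_t=1$ near $p_t^*$ and
\[
\sum_t\sum_{l\in\mathcal L}\chi_t(\cdot+l)=1.
\]
Then $\chi_t$ vanishes near every other point of $\{p_1^*,\dots,p_N^*\}+\mathcal L$. Choose $\zeta_t\in C_c^\infty(\R^2)$ which also vanishes near those points and equals $1$ on $\operatorname{supp}\chi_t$. For $p$ near $p^*$ put
\[
K_t(x)=\chi_t(p_t+x)V_t(p_t+x;p).
\]
Thus $K_t(0)=1$, and $K_t$ is bounded in $C^3$ and supported in a fixed disc.

The unknowns are $p$ and $\phi=(\phi_1,\dots,\phi_N)\in X^N$. They determine
\[
w_t=v+\phi_t,\qquad g_t(y)=K_t(\eps_ty)e^{w_t(y)},\qquad f_t(x)=\eps_t^{-2}g_t\Big(\frac{x-p_t}{\eps_t}\Big).
\]
By $(A_1)$ the vector $c=\II-H_t(p^*)-(\mm-2)\ell_t$ does not depend on $t$. We look for a solution of the form
\begin{equation}\label{e:u}
u=c+A\sum_tG*f_t.
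\end{equation}
The bubbles interact through the $C^1$ functions
\begin{equation}\label{e:r}
r_t(x)=\Big[\zeta_t\Big(A\gamma*f_t+A\sum_{s\ne t}G*f_s-2\pi\mm\,G_t^*(\cdot\,;p)\Big)\Big](p_t+x).
\end{equation}

\begin{lemma}\label{l:ansatz}
Suppose that for every $t$
\begin{equation}\label{e:phi}
\phi_t=A\Phi_{\eps_t}*(g_t-e^v)+H_t(p)-H_t(p^*)+r_t(\eps_t\,\cdot).
\end{equation}
Then $f_t=\chi_the^u$, and $u$ solves \eqref{e:main} with $\rho=\int_\Omega he^u=\sum_t\int g_t$. If $N=1$, it is enough that \eqref{e:phi} holds up to a constant vector, which is then added to $c$.
\end{lemma}

\Pf
By \eqref{e:v} and the choice of $c$ we have $v=c+H_t(p^*)-2\ell_t+A\Phi_{\eps_t}*e^v$. So \eqref{e:phi} says that
\begin{equation}\label{e:w}
w_t=c+H_t(p)-2\ell_t+A\Phi_{\eps_t}*g_t+r_t(\eps_t\,\cdot).
\end{equation}
Let $x=p_t+\eps_ty\in\operatorname{supp}\chi_t$. Since $G=\Phi+\gamma$ and $\Phi*f_t(x)=\Phi_{\eps_t}*g_t(y)$, it follows from \eqref{e:u}, \eqref{e:r} and \eqref{e:w} that
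\begin{equation}\label{e:uw}
u(x)=w_t(y)+2\ell_t+2\pi\mm\,G_t^*(x;p)-H_t(p).
\end{equation}
Hence $f_t=\chi_the^u$. Summing the partition of unity in \eqref{e:u} gives $u(x)=c+A\int_\Omega G(x-z)h(z)e^{u(z)}dz$, which implies \eqref{e:main}.
\QED

\subsection{Estimates Related to the Ansatz}

Write $\mu_t=\mu(\phi_t)$ and $E_t=g_t-e^v-e^v\phi_t$.

\begin{lemma}\label{l:est}
Let $\|\phi_t\|\le M\eps^\beta$ for all $t$, and let $p$ be near $p^*$. For $\eps<\eps_0(M)$ the following hold, with constants independent of $M$.
\begin{itemize}
\item[$(a)$] If $\Theta$ lies in a bounded subset of $C^2(\R^2)$, then
\[
\int\Theta(\eps_ty)e^{w_t}dy=2\pi\Theta(0)(\sigma^*+\mu_t)+O(\eta).
\]
\item[$(b)$] $|E_t^o|_*\le C\eps^\beta$ and $|E_t^e|_*\le C\eta$. The integral $\int|\Phi_{\eps_t}||E_t^e|$ is $O(\eta)$ if $m^*<4$, and $O(\ell\eta)$ if $m^*=4$.
\item[$(c)$] In $C^1(\R^2)$,
\[
r_t(x)=2\pi\zeta_t(p_t+x)\,A\Big(\mu_t\gamma(x)+\sum_{s\ne t}\mu_sG(p_t-p_s+x)\Big)+O(\eta).
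\]
\end{itemize}
\end{lemma}

\Pf
The function $\Theta(\eps_ty)-\Theta(0)$ is $O(q)$, and its even part is $O(q^2)$. Using also $|e^a-1-a|\le a^2e^{|a|}$, we get, whenever $\|\phi_t\|\le\beta$,
\begin{equation}\label{e:taylor}
\begin{gathered}
\Theta(\eps_ty)e^{w_t}=\Theta(\eps_ty)e^v+\Theta(0)e^v\phi_t+\mathcal R,\\
|\mathcal R|\le C\big(\eps^\beta\|\phi_t\|+\|\phi_t\|^2\big)(1+|y|)^{-2-\tau}.
\end{gathered}
\end{equation}
The coefficient in this bound is $O(M^2\eps^{2\beta})$. It is $o(\eta)$, and even $o(\eta/\ell)$ if $m^*<4$. Polar coordinates and \eqref{e:v} give
\[
|qe^v|_*\le C\eps^\beta,\qquad|q^2e^v|_*\le C\eta,\qquad
\int|\Phi_{\eps_t}|q^2|e^v|\le\begin{cases}C\eta,&m^*<4,\\ C\ell\eta,&m^*=4.\end{cases}
\]
Integrating \eqref{e:taylor} proves (a), because the odd part of $\Theta(\eps_ty)e^v$ has integral zero. Taking $\Theta=K_t$ gives $E_t=(K_t(\eps_ty)-1)e^v+\mathcal R$, which proves (b).

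Each convolution in \eqref{e:r} has the form $\int\mathcal K(x,\eps_sy)g_s(y)dy$, where $\mathcal K(x,z)$ is $\gamma(x-z)$ for $s=t$ and $G(p_t-p_s+x-z)$ for $s\ne t$. For $p_t+x\in\operatorname{supp}\zeta_t$ this kernel is smooth on a fixed disc $|z|\le2\delta$. Split it by a cutoff in $z$ which is supported in that disc and equals $1$ for $|z|\le\delta$. By (a), the inner part contributes $2\pi\mathcal K(x,0)(\sigma^*+\mu_s)+O(\eta)$, and likewise after one derivative in $x$. The outer part is $O(\eta)$ in $C^1$, because $G,\gamma\in W^{1,1}_{loc}$ and $f_s(p_s+z)=O(\eps^{m^*-2})$ for $|z|\ge\delta$. Since $A\sigma^*=\mm$, the terms with $\sigma^*$ cancel $2\pi\mm\,G_t^*$. This proves (c).
\QED

The points will be located by the equations $P_t=0$, where
\[
P_t=\sum_i\int\big(\nabla K_{it}+K_{it}\nabla r_{it}\big)(\eps_ty)\,e^{w_{it}}dy.
\]
Under the assumptions of the lemma, part (a) with $\Theta=\nabla K_t$ gives
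\begin{equation}\label{e:P}
P_t=\frac1N\nabla_{p_t}F(p)+2\pi\sum_i\mu_{it}\nabla K_{it}(0)+\sum_i\int g_{it}\nabla r_{it}(\eps_ty)\,dy+O(\eta).
\end{equation}

\subsection{The Reduction Scheme}

Let $\mathcal S$ be the closed convex set of all $(\phi,p)\in X^N\times\R^{2N}$ such that
\[
\|\phi_t\|\le M\eps^\beta,\qquad|\mu(\phi_t)|\le M\eta\quad(1\le t\le N),\qquad|p-p^*|\le M^2\eta.
\]

\begin{proposition}\label{p:fix}
Under the assumptions of Theorem \ref{t:main} there is $M$ such that, for every small $\eps$, some $(\phi,p)\in\mathcal S$ has the following properties for all $t$. First, $P_t=0$. Second, \eqref{e:phi} holds with a term $\lambda_t\cdot\omega$ added to its right side, where $\lambda_t\in\R^2$. If $N=1$, a constant vector may be added as well.
\end{proposition}

\Pf
Equation \eqref{e:phi} reads $\phi_t=A\Phi_{\eps_t}*(e^v\phi_t)+k_t$, where
\[
k_t=A\Phi_{\eps_t}*E_t+H_t(p)-H_t(p^*)+r_t(\eps_t\,\cdot).
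\]
By Lemma \ref{l:lin}(b) it suffices to find a fixed point of the map $(\phi,p)\mapsto(\bar\phi,\bar p)$ given by
\[
\bar\phi_t=S_{\eps_t}k_t,\qquad\bar p=p-N\big(D^2F(p^*)\big)^{-1}(P_1,\dots,P_N).
\]
Let $(\phi,p)\in\mathcal S$, $M\ge1$ and $\eps<\eps_0(M)$. Below, $C$ does not depend on $M$. Lemma \ref{l:est}(c) gives $\|r_t\|_{C^1}\le CM\eta$, and therefore
\[
\|r_t(\eps_t\,\cdot)-r_t(0)\|\le CM\eta\|q\|\le CM\eta/\ell.
\]
Together with \eqref{e:G} and Lemma \ref{l:est}(b), this yields
\[
\|k_t^o\|\le C\eps^\beta,\qquad\|k_t^e-k_t(0)\|+\frac{|k_t(0)|}\ell\le C\eta+\frac{CM^2\eta}\ell\le2C\eta.
\]
By \eqref{e:linest} and \eqref{e:P},
\[
\|\bar\phi_t\|\le C(\eps^\beta+\ell\eta),\qquad|\mu(\bar\phi_t)|\le C\eta,\qquad|\bar p-p^*|\le CM\eta+C|p-p^*|^2.
\]
So $\mathcal S$ is mapped into itself if $M$ is large and then $\eps$ is small.

For fixed $\eps$ the map is continuous. Its image is precompact, because $(1+|y|)^{2+\tau}|E_t|$ and $\|r_t\|_{C^1}$ are bounded on $\mathcal S$, so that the $k_t$ lie in a compact subset of $X$. Schauder's theorem gives a fixed point.
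\QED

\section{Finite-dimensional Identities and Proof of Theorem \ref{t:main}}

\subsection{Two Pohozaev Identities}

Put $\sigma_t=\frac1{2\pi}\int g_t\in\R^n$.

\begin{lemma}\label{l:poh}
Suppose that $w_t-A\Phi*g_t-r_t(\eps_t\,\cdot)-\lambda_t\cdot\omega$ is constant. Then $P_t=0$ if and only if $\lambda_t=0$. In that case
\begin{equation}\label{e:poh}
\pi\Lambda_I(\sigma_t)=-\sum_i\int\eps_ty\cdot\big(\nabla K_{it}+K_{it}\nabla r_{it}\big)(\eps_ty)\,e^{w_{it}}dy.
\end{equation}
\end{lemma}

\Pf
The function $g_{it}$ is in $C_c^1(\R^2)$, and
\[
\nabla g_{it}=\eps_t\big(\nabla K_{it}+K_{it}\nabla r_{it}\big)(\eps_ty)e^{w_{it}}+g_{it}D\omega\,\lambda_t-\frac{g_{it}}{2\pi}\sum_ja_{ij}\int\frac{y-z}{|y-z|^2}g_{jt}(z)dz.
\]
Integrate and sum over $i$. The double integral changes sign when $(i,y)$ and $(j,z)$ are exchanged, so it vanishes. Hence
\[
\eps_tP_t+\Big(\sum_i\int g_{it}D\omega\Big)\lambda_t=0.
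\]
The matrix in parentheses is positive definite, which proves the first claim.

Now let $\lambda_t=0$ and take the inner product with $y$ before integrating. The left side gives $-4\pi\sum_i\sigma_{it}$. The same exchange replaces $y\cdot(y-z)/|y-z|^2$ by $\frac12$, so the last term gives $-\pi\sum_{i,j}a_{ij}\sigma_{it}\sigma_{jt}$. This is \eqref{e:poh}.
\QED

From now on $(\phi,p)$ is the fixed point of Proposition \ref{p:fix}, and constants may depend on $M$. By Lemma \ref{l:poh}, all $\lambda_t$ vanish. By Lemma \ref{l:ansatz}, the function $u_\eps=u$ solves \eqref{e:main} with $\rho_\eps=2\pi\sum_t\sigma_t$. Lemma \ref{l:est}(a) gives $\sigma_t=\sigma^*+O(\eta)$, so $\rho_\eps=\rho^*+O(\eta)$. Since $|g_t-e^v|\le C\eps^\beta(1+|y|)^{-2-\tau}$, differentiating \eqref{e:phi} also gives
\begin{equation}\label{e:grad}
|\nabla\phi_t|\le C\eps^\beta\quad\mbox{in }\R^2.
\end{equation}

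\subsection{The Expansion of $\Lambda_{I,N}(\rho_\eps)$}\label{s:exp}

\begin{proposition}\label{p:exp}
If $m^*<4$, then part $(1)$ of Theorem \ref{t:main} holds. If $m^*=4$, then
\begin{equation}\label{e:four}
\Lambda_{I,N}(\rho_\eps)=-\frac1{\pi N}\sum_t\Big(\sum_i\big[\pi(\ell-1)L_{it}+2D_{it}\big]+Q_t\Big)\eps_t^2+o(\eps^2).
\end{equation}
\end{proposition}

\Pf
{\bf Step 1. A common formula.} Since $\Lambda_I$ is quadratic and $\sigma_t=\sigma^*+O(\eta)$,
\[
\Lambda_{I,N}(\rho_\eps)=\frac1N\sum_t\Lambda_I(\sigma_t)+O(\eta^2).
\]
Let $K_t^*$ be the function $K_t$ for $p=p^*$, and put $\Theta_{it}(x)=x\cdot\nabla K_{it}^*(x)$. In \eqref{e:poh}, dropping $\nabla r_{it}$ and replacing $K_t$ by $K_t^*$ changes the integrand by $O(\eta q)e^{w_{it}}$. Hence
\begin{equation}\label{e:Lam}
\Lambda_{I,N}(\rho_\eps)=-\frac1{\pi N}\sum_{i,t}\int\Theta_{it}(\eps_ty)e^{w_{it}}dy+O(\eta\eps^\beta).
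\end{equation}
On the circle $|x|=\delta$, the means of $K_{it}^*-1$ and $\Theta_{it}$ are $\frac14\Delta K_{it}^*(0)\delta^2$ and $\frac12\Delta K_{it}^*(0)\delta^2$, up to $O(\delta^3)$. Integration by parts therefore gives
\begin{equation}\label{e:parts}
\int_{|x|>\delta}\frac{\Theta_{it}}{|x|^{m^*}}=(m^*-2)\int_{|x|>\delta}\frac{K_{it}^*-1}{|x|^{m^*}}-\frac\pi2\Delta K_{it}^*(0)\delta^{4-m^*}+O(\delta^{5-m^*}).
\end{equation}
For $i\in\hat I$ the function
\[
\theta_t^{m^*-2}\frac{V_{it}(x;p^*)}{|x-p_t^*|^{m^*}}=e^{-H_{i1}(p^*)}h_i(x)e^{2\pi m^*\sum_sG(x-p_s^*)}
\]
is periodic and independent of $t$. So $\sum_tD_{it}\eps_t^{m^*-2}$ does not change when $\mathbf 1_{\Omega_t}$ is replaced by $\chi_t$ in \eqref{e:D}. We make this replacement.

\medskip
\noindent{\bf Step 2. The case $m^*<4$.} As $\Theta_{it}(0)=0$, \eqref{e:taylor} allows us to replace $w_t$ by $v$ in \eqref{e:Lam}, with error $o(\eta)$. We may then replace $\Theta_{it}$ by its even part, which is $O(|x|^2)$. Thus
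\[
\eps_t^{2-m^*}\int\Theta_{it}(\eps_ty)e^{v_i}dy=\int\Theta_{it}^e(x)\,\eps_t^{-m^*}e^{v_i(x/\eps_t)}dx.
\]
The integrand is $O(|x|^{2-m^*})$ and has bounded support. By dominated convergence the integral tends to $0$ if $i\notin\hat I$. If $i\in\hat I$, it tends to $e^{I_i}\int\Theta_{it}^e|x|^{-m^*}$, which equals $(m^*-2)D_{it}$ by \eqref{e:parts}.

\medskip
\noindent{\bf Step 3. The case $m^*=4$.} Write $e^{w_t}=e^v+e^v(e^{\phi_t}-1)$. The first term contributes
\begin{equation}\label{e:first}
\eps_t^{-2}\int\Theta_{it}(\eps_ty)e^{v_i}dy=e^{I_i}\int\frac{\Theta_{it}(x)\,dx}{(\eps_t^2+|x|^2)^2}=\pi(\ell-1)L_{it}+2D_{it}+o(1).
\end{equation}
Indeed, the disc $|x|<\theta_t\delta$ gives
\[
\pi L_{it}\int_0^{\theta_t\delta}\frac{r^3dr}{(\eps_t^2+r^2)^2}+O(\delta)=\pi L_{it}\Big(\ell+\ln\delta-\frac12\Big)+O(\delta)+o(1).
\]
Outside the disc we let $\eps\to0$ and use \eqref{e:parts}. Letting $\delta\to0$ then proves \eqref{e:first}.

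For the second term, note that $\beta=1$. By \eqref{e:grad}, every sequence $\eps\to0$ has a subsequence along which $\phi_t/\eps_t$ converges locally uniformly to an element of $X$. Divide \eqref{e:phi} by $\eps_t$, apply $-\Delta$ in the sense of distributions, and recall that $\nabla r_t\to0$. We find that the limit solves \eqref{e:varphi}, and so does its odd part $\varphi_t$. Dominated convergence, with majorant $C|y|\ln(2+|y|)e^{v_i}$, gives
\begin{equation}\label{e:second}
\eps_t^{-2}\sum_i\int\Theta_{it}(\eps_ty)e^{v_i}(e^{\phi_{it}}-1)dy\to\sum_i\int e^{v_i}\varphi_{it}\,b_{it}\cdot y\,dy=Q_t.
\end{equation}
By Theorem \ref{t:ker}(1), two odd solutions of \eqref{e:varphi} in $X$ differ by a combination of $\partial_1v$ and $\partial_2v$. This does not affect $Q_t$, since $\sum_i\int(b_{it}\cdot y)\nabla e^{v_i}=-2\pi\sum_i\sigma_i^*b_{it}=0$. So $Q_t$ is well defined, and \eqref{e:second} holds without passing to a subsequence. Now \eqref{e:four} follows from \eqref{e:Lam}, \eqref{e:first} and \eqref{e:second}.
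\QED

\subsection{Proof of Theorem \ref{t:main}}

We have found $u_\eps$ and $\rho_\eps=\rho^*+O(\eta)$, and Proposition \ref{p:exp} contains (1), (2) and (3). Lemma \ref{l:est}(a) shows that $\chi_the^{u}=f_t\rightharpoonup2\pi\sigma^*\delta_{p_t^*}$, which gives \eqref{e:conc}.

It remains to locate the maxima. By \eqref{e:uw} and \eqref{e:grad}, on a fixed disc about $p_t^*$ we have
\[
u_i(p_t+\eps_ty)=2\ell_t-\ln h_i(p_t)+v_i(y)+e_i(y),
\]
where $|e_i|\le o(1)\ln(2+|y|)$ and $|\nabla e_i|\le C\eps^\beta$. The function $v_i$ is strictly decreasing in $|y|$ and behaves like $-m_i^*\ln|y|$ at infinity. So every maximum point of $u_i$ in the disc has $y=o(1)$, and
\[
M_{t,\eps}-2\ell_t\to\max_i\big[v_i(0)-\ln(\rho_i^*h_i(p_t^*))\big].
\]
At such a point $|y|\le C|\nabla v_i(y)|=C|\nabla e_i(y)|\le C\eps^\beta$. Hence $|p_{t,\eps}-p_t|\le C\eps^{1+\beta}=o(\eta)$, and $p_\eps=p^*+O(\eta)$. By $(A_1)$, the relations \eqref{SE1} and \eqref{SE3} hold at $p^*$ with no error. Since $\nabla F$ and the $H_{it}$ are Lipschitz near $p^*$, they hold at $p_\eps$.
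\QED

\appendix

\section{The Linear Operator}\label{s:lin}

Put $\nu(\phi)=\phi(0)-A\int\Phi e^v\phi$. The equation $\psi=\psi(0)+T\psi$ is equivalent to $\psi=\nu(\psi)+A\Phi*(e^v\psi)$. If $\psi$ solves it and $d=O((1+|y|)^{-2-\tau})$, then Fubini's theorem and the symmetry of $A$ give
\begin{equation}\label{e:pair}
\langle\psi,A\Phi*d\rangle=\int d\cdot\big(\psi-\nu(\psi)\big).
\end{equation}
Differentiating \eqref{e:v} along translations and along the dilations $v(ay)+2\ln a$, we see that $\partial_1v$, $\partial_2v$ and $Z$ are such solutions, with
\[
\mu(\partial_lv)=\nu(\partial_lv)=0,\qquad\mu(Z)=0,\qquad\nu(Z)=2-\mm.
\]

\noindent{\bf Proof of Lemma \ref{l:lin}.}
(a) The map
\[
(\phi,\lambda)\mapsto\big(\phi-T\phi-\lambda\cdot\omega,\ \langle\phi,\partial_1v\rangle,\ \langle\phi,\partial_2v\rangle\big)
\]
is a compact perturbation of the identity on $X\times\R^2$, so we only need injectivity. Let $(\phi,\lambda)$ be in its kernel. By \eqref{e:pair}, $\langle\partial_lv,\phi-T\phi\rangle=0$. Hence
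\[
0=\langle\partial_lv,\lambda\cdot\omega\rangle=-\sum_i\int e^{v_i}\,\lambda\cdot\partial_l\omega\qquad(l=1,2),
\]
and $\lambda=0$ because $D\omega>0$. Now $\phi=T\phi$ vanishes at the origin, and Theorem \ref{t:ker}(1) with the orthogonality conditions gives $\phi=0$. Uniqueness implies that $S$ commutes with $O(2)$.

(b) If $\sum a^{ij}=0$, take $S_\eps k=S(k-k(0))$. Assume now that $\sum a^{ij}\ne0$, and put $\xi=A^{-1}(\mm-2)$. Then
\begin{equation}\label{e:xi}
\xi\cdot(\mm-2)=-\Lambda_I(\sigma^*)+4\sum_{i,j}a^{ij}=4\sum_{i,j}a^{ij}.
\end{equation}
For a constant $\alpha\in\R^n$, symmetry shows that $\psi=S\alpha$ is radial and has multiplier $\lambda=0$. Also $\psi(0)=\alpha$. Pairing its equation with $Z$ and using \eqref{e:pair}, we get
\begin{equation}\label{e:tangent}
(\mm-2)\cdot\mu(\psi)=0.
\end{equation}
Define the matrix $B_\ell$ by $B_\ell\alpha=\nu(\psi)-\ell A\mu(\psi)$. By \eqref{e:tangent}, $\xi\cdot B_\ell\alpha=\xi\cdot\nu(\psi)$.

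If $\mu(\psi)=0$, then $\psi$ is bounded, so it is a multiple of $Z$ by Theorem \ref{t:ker}(2). If moreover $\xi\cdot\nu(\psi)=0$, then $\psi=0$ by \eqref{e:xi}. Thus the linear map $\alpha\mapsto(\mu(\psi),\xi\cdot\nu(\psi))$ is injective, and $|\alpha|\le C(|\mu(\psi)|+|B_\ell\alpha|)$. On the other hand, the definition of $B_\ell$ gives $\ell|\mu(\psi)|\le C(|B_\ell\alpha|+|\alpha|)$. For large $\ell$ we conclude that $B_\ell$ is invertible and
\begin{equation}\label{e:B}
|\alpha|+\ell|\mu(S\alpha)|\le C|B_\ell\alpha|.
\end{equation}

Given $k$, let $\phi^0=S(k-k(0))$ and $\phi=\phi^0+S\alpha$. By \eqref{e:G},
\[
A\Phi_\eps*(e^v\phi)=T\phi+\alpha-\nu(\phi)+\ell A\mu(\phi).
\]
So $\phi$ solves \eqref{e:lin} when
\[
B_\ell\alpha=k(0)-\nu(\phi^0)+\ell A\mu(\phi^0).
\]
This defines $S_\eps k=\phi$. Since $\mu$ and $\nu$ vanish on odd functions, the right side is bounded by $C(|k(0)|+\ell\|k^e-k(0)\|)$. Now \eqref{e:linest} follows from \eqref{e:B} and $\phi^o=Sk^o$.
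\QED

\section{The Necessity of the Two Corrections}\label{s:ex}

This appendix is not used in the proof of Theorem \ref{t:main}. Call a sequence of solutions \emph{admissible} if $\rho\to\rho^*$, \eqref{e:conc} holds, all $e^{-M_{t,\eps}/2}$ are comparable to one scale $\eps$, and \eqref{SE1} holds. The statement in \cite{CLZ} asserts that such a sequence exists. The scales are comparable because $(SE_2)$ is asserted there in terms of each single $\eps_t$, with a nonzero coefficient.

\begin{proposition}\label{p:ex}
Let $n=2$ and $\sigma^*=(1,1)$.

$(a)$ Let $A=\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$ and $N=1$, so that $m^*=4$. There are smooth positive $h_i$ and a point $p^*$ satisfying $(A_1)$, with $h_i(p^*)=1$, $L_{11}=L_{21}=0$ and $D_{11}+D_{21}<0$, such that every admissible sequence eventually has $\Lambda_{I,1}(\rho)<0$. So part $(3)$ of Theorem \ref{t:main} without $Q_t$ would have the wrong sign.

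$(b)$ Let $A=\left(\begin{smallmatrix}3&2\\2&1\end{smallmatrix}\right)$ and $N=2$, so that $\sum a^{ij}=0$ and $\mm=(5,3)$. There are smooth positive $h_i$ and $p^*$ satisfying $(A_1)$, with $\theta_1=\theta_2=1$ and $D_{21}+D_{22}\ne0$, for which no admissible sequence exists.
\end{proposition}

In both cases $\mathcal H_1$ holds and $v$ exists. In (b) we take $p_1^*-p_2^*$ to be a half period, so that $\nabla G(p_1^*-p_2^*)=0$. Since also $\nabla\gamma(0)=0$, in both cases
\begin{equation}\label{e:flat}
\mbox{the explicit term in Lemma \ref{l:est}(c) has gradient }O\big(\|\phi\|(|x|+|p-p^*|)\big),
\end{equation}
where $\|\phi\|=\max_t\|\phi_t\|$. Let $\psi$ be a nonzero multiple of $S\alpha$ with $\alpha=(0,1)$. It is not a multiple of $Z$, so $\mu(\psi)\ne0$. By \eqref{e:tangent}, which holds for any $A$ satisfying $\mathcal H_1$, the two components of $\mu(\psi)$ have opposite signs.

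We first put an admissible sequence in the form used above. Normalize it by $\int_\Omega he^u=\rho$. Write $h=h^0+h^1$, where $h^0>0$, and $h^1\ge0$ vanishes near the $p_t^*$. Let $c=\int_\Omega u$, $p=p_\eps$ and $f_t=\chi_th^0e^u$, and build $K_t$ from $h^0$. For given scales $\eps_t$, let $g_t(y)=\eps_t^2f_t(p_t+\eps_ty)$. With $r_t$ as in \eqref{e:r}, put
\[
R_t=r_t+\hat r_t,\qquad\hat r_t(x)=\zeta_t(p_t+x)\,A\int_\Omega G(p_t+x-z)h^1(z)e^{u(z)}dz,
\]
and define $w_t=v+\phi_t$ by
\begin{equation}\label{e:any}
\phi_t=A\Phi_{\eps_t}*(g_t-e^v)+c-\II+(\mm-2)\ell_t+H_t(p)+R_t(\eps_t\,\cdot).
\end{equation}
Green's formula gives \eqref{e:uw}, so $g_t=K_t(\eps_t\,\cdot)e^{w_t}$. Lemma \ref{l:poh}, with $R_t$ in place of $r_t$, gives $P_t=0$.

\begin{lemma}\label{l:any}
In either setting, assume $(A_1)$ and $b_{1t}=-b_{2t}\ne0$. Along a subsequence of any admissible sequence there are scales $\eps_t$, comparable to $\eps$, such that $\|\phi\|=O(\eps^\beta)$ and $|p-p^*|=O(\eta)$.
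\end{lemma}

\Pf
The Brezis--Merle inequality \cite[Theorem 1]{BM} bounds $e^{|\Phi*f|}$ in $L^2_{loc}$ for $f$ of small $L^1$ norm and bounded support. With \eqref{e:conc} and Green's formula it shows that $he^u\to0$ locally uniformly away from the $p_t^*$. So $R_t$ is bounded in $C^1$ and $p\to p^*$. Then \eqref{SE1} and $(A_1)$ give $|p-p^*|=O(\eta)$.

Start with $\eps_t=e^{-M_{t,\eps}/2}$. Then $g_t$ is bounded in $L^1\cap L^\infty$, so $\nabla w_t$ is bounded. Along a subsequence, one component of $w_t$ converges locally uniformly, and the other converges or tends to $-\infty$. The limit has masses $2\pi\sigma$ with $\sigma\le\sigma^*$. A single surviving component would have $\sigma_i=4/a_{ii}>\sigma_i^*$, so both survive. Hence $\Lambda_I(\sigma)=0$ and $A\sigma>2$. The gradient of $\Lambda_I$ then has negative entries between $\sigma$ and $\sigma^*$, which forces $\sigma=\sigma^*$. By Subsection \ref{s:limit}, the limit is a dilation of $v$.

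Multiply $\eps_t$ by a convergent factor so that the first component of $\phi_t(0)$ vanishes. Now $w_t\to v$ locally and $\int g_t\to\int e^v$, so $|g_t-e^v|_*\to0$. By \eqref{e:G} and \eqref{e:any}, $\|\phi\|\to0$.

Consequently \eqref{e:taylor} applies. The proofs of Lemma \ref{l:est}(a), (c) and \eqref{e:P} go through with error $O(\eps^\beta+\|\phi\|^2)$ in place of $O(\eta)$, and $\|\hat r_t\|_{C^1}=O(\eps^\beta)$. Let $\mathcal E$ denote any quantity of size $O(\eps^\beta)+o(\|\phi\|)$. Then \eqref{e:any} reads $\phi_t=T\phi_t+\phi_t(0)+k$, where $\|k\|+|\nabla k(0)|=\mathcal E$. By Lemma \ref{l:lin}(a),
\[
\phi_t=z_t\psi+y_t\cdot\nabla v+Sk\qquad\mbox{for some }z_t\in\R,\ y_t\in\R^2.
\]
As $p_t$ is a critical point of some $u_i$, we have $\nabla\phi_{it}(0)=O(\eps)$, and so $y_t=\mathcal E$. Finally $P_t=0$, \eqref{e:P} and \eqref{e:flat} give $z_t\sum_i\mu(\psi)_ib_{it}=\mathcal E$. The sum is nonzero, so $z_t=\mathcal E$. Thus $\|\phi\|=\mathcal E$, that is, $\|\phi\|=O(\eps^\beta)$.
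\QED

\noindent{\bf Proof of Proposition \ref{p:ex}(a).}
Choose $h_i(p^*)=1$, $b_{11}=-b_{21}=b\ne0$ and $D^2\ln h_i(p^*)=-\frac12(|b|^2+8\pi)\mathrm{Id}$. Then $(A_1)$ holds and $L_{i1}=0$. We may take the solution of \eqref{e:varphi} in the form $(\varphi,-\varphi)$, where $-\Delta\varphi=2e^{v_1}(\varphi+b\cdot y)$. Being odd, $\varphi$ is the potential of this right side and has finite energy. The Poincar\'e inequality on the sphere gives $\int|\nabla\varphi|^2\ge4\int e^{v_1}\varphi^2$, so
\[
Q_1=\int\big(|\nabla\varphi|^2-2e^{v_1}\varphi^2\big)>0.
\]
By changing $h$ away from $p^*$ we can give $D_{11}+D_{21}$ any real value. Indeed, it is affine in $h$, large when $h$ is large, and very negative when $h$ is tiny outside a small disc. Choose it in $(-Q_1/2,0)$.

Apply Lemma \ref{l:any} with $h^1=0$, and take $\eps=\eps_1$. The proof of \eqref{e:four} used the bound $\mu_t=O(\eta)$ only to average over $t$ and to drop $\nabla r_t$. The first step is void for $N=1$, and the second follows from \eqref{e:flat}. So \eqref{e:four} holds along a subsequence of any admissible sequence, and it gives $\Lambda_{I,1}(\rho)<0$.
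\QED

\noindent{\bf Proof of Proposition \ref{p:ex}(b).}
{\bf Step 1. The coefficients.} Here $\eta=\eps$, $\beta=\frac23$, and $\xi=A^{-1}(\mm-2)=(-1,3)$ is orthogonal to $\mm-2$. Normalize $\psi$ by $\mu(\psi)=\xi$, and put $\kappa=\xi\cdot\nu(\psi)$. Choose an invertible indefinite symmetric $2\times2$ matrix $\mathsf H$ such that $\mathsf S=\mathsf H-32\pi D^2G(p_1^*-p_2^*)$ is invertible. Then choose $\mathsf e\in\R^2\setminus\{0\}$ with $\mathsf e\cdot\mathsf H^{-1}\mathsf e=-\kappa$. For small $x$ and $t=1,2$ let
\[
\ln h_i^0(p_t^*+x)=\tfrac14x\cdot\mathsf Sx+\tfrac14(-1)^i\,\mathsf e\cdot x.
\]
Then $H_1(p^*)=H_2(p^*)$ and $\sum_i\xi_ib_{it}=\mathsf e$. With $x_t=p_t-p_t^*$ and $s\ne t$,
\begin{equation}\label{e:hess}
\frac1{4\pi}\nabla_{p_t}F(p)=\mathsf Sx_t+16\pi D^2G(p_1^*-p_2^*)(x_t-x_s)+O(|p-p^*|^2).
\end{equation}
The linear part acts as $\mathsf S$ on $x_1+x_2$ and as $\mathsf H$ on $x_1-x_2$. So $(A_1)$ holds.

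Write $[a_t]=a_1-a_2$. The function
\[
W(z)=\big[3\mathsf H^{-1}\mathsf e\cdot\nabla G(p_t^*-z)-G(p_t^*-z)\big]
\]
is unbounded near $p_1^*$. Fix a smooth $\vartheta\ge0$, $\vartheta\not\equiv0$, supported in a disc that avoids the $p_t^*$ and on which $W\ne0$. Take $h^1=(0,Y\vartheta)$ with a large constant $Y$. Then $D_{21}+D_{22}>0$.

Suppose that an admissible sequence exists. Apply Lemma \ref{l:any} and take $\eps=\eps_1$. Evaluating \eqref{e:any} at the origin for $t=1,2$ shows that $\eps_2/\eps_1\to1$. So Lemma \ref{l:est} holds for small $\eps$ with constants independent of $Y$. Below, \emph{the constants in $O(\eps)$ are independent of $Y$}. By \eqref{e:uw}, $e^{u_2}/\eps$ converges on $\operatorname{supp}\vartheta$ to a positive function $\varpi$ independent of $Y$. Hence $\hat r_t/\eps$ is bounded in $C^1$, and in $C^1$ near the origin
\[
\frac{\hat r_t(x)}\eps\to Y\,U(p_t^*+x)\,(2,1),\qquad U(x)=\int_\Omega G(x-z)\vartheta(z)\varpi(z)dz.
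\]

\noindent{\bf Step 2. A relation between the masses and the points.} Let $\Psi$ be $Z$ or $\psi-\ell_tZ$. We have $\psi=-(\mm-2)\ln(1+|y|)+O(1)$ and $Z=2-\mm+O((1+|y|)^{-1})$. Considering $|y|\le\eps^{-1/2}$ and $|y|\ge\eps^{-1/2}$ separately, we get $|\Psi|\le C(1+|\Phi_{\eps_t}|)$. As $\Psi$ is even, Lemma \ref{l:est}(b) gives $\int E_t\cdot\Psi=O(\eps)$. Moreover $\langle\Psi,R_t(\eps_t\,\cdot)-R_t(0)\rangle$ has size at most a multiple of $\ell\eps^{2\beta}=o(\eps)$.

Put $\hat\mu_t=\frac1{2\pi}\int(g_t-e^v)=\mu_t+O(\eps)$. Pairing \eqref{e:any} with $\Psi$ and using \eqref{e:pair}, we obtain
\[
\hat\mu_t\cdot\nu(\Psi)-\mu(\Psi)\cdot\big(\ell_tA\hat\mu_t+c-\II+(\mm-2)\ell_t+H_t(p)+R_t(0)\big)=O(\eps).
\]
For $\Psi=Z$ this says that $(\mm-2)\cdot\mu_t=O(\eps)$. So $\mu_t=z_t\xi+O(\eps)$ for some $z_t\to0$, and $\xi\cdot r_t(0)=O(\eps)$ by Lemma \ref{l:est}(c). For $\Psi=\psi-\ell_tZ$ all terms with $\ell_t$ cancel, because $A\xi=\mm-2$ and $\xi\cdot(\mm-2)=0$. Subtracting the relations for $t=1$ and $t=2$ eliminates $c$ and leaves
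\begin{equation}\label{e:one}
\kappa[z_t]-\mathsf e\cdot[x_t]-\eps Y[U(p_t^*)]=O(\eps).
\end{equation}

\noindent{\bf Step 3. The contradiction.} By \eqref{e:P} with $R_t$ in place of $r_t$, together with \eqref{e:flat} and \eqref{e:hess}, the equation $P_1-P_2=0$ gives
\[
\mathsf H[x_t]+[z_t]\mathsf e+3\eps Y[\nabla U(p_t^*)]=O(\eps).
\]
Take the inner product with $\mathsf H^{-1}\mathsf e$ and add \eqref{e:one}. By the choice of $\mathsf e$, both $[x_t]$ and $[z_t]$ drop out. What remains is $Y\big|\int_\Omega W\vartheta\varpi\big|\le C$, with $C$ independent of $Y$. This is false for large $Y$.
\QED

\end{document}
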